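\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\SSt}{\mathbb S}
\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\unstr}{\operatorname{unstr}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\case}[2]{\text{case } #1 \text{ of } #2}
\newcommand{\ite}[3]{\text{if } #1 \text{ then } #2 \text{ else } #3}

\begin{document}

\title[Berry's conjectures and the improved chain conjecture]{Berry's conjectures hold at type $(\iota\to\iota)^n\to\iota$, and the improved chain conjecture fails at type level 3}
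\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Berry's two conjectures on the stable order in the fully abstract model of $\PCF$ hold at a type exactly when all its arguments are numbers or unary functions. This confirms a conjecture of M\"uller. We also settle M\"uller's improved chain conjecture, which describes the stable order by strictification of terms. It holds at a type exactly when every argument type is $(\iota\to\iota)\to\iota$ or has level at most 1. Thus it is true at level 2 and false at level 3.

The main tool is a normal form for the functionals of type $(\iota\to\iota)^n\to\iota$ from which every stably smaller functional is obtained by deleting leaves.
\end{abstract}

\maketitle

\section{Introduction}

Milner's fully abstract model of $\PCF$ \cite{Milner} carries two orders. The extensional order $\sqsubseteq$ has a syntactic description by construction, as the observational preorder. The stable order $\leq$ is due to Berry \cite{Berry,BCL}. Here $F\leq G$ means that $F$, wherever it is defined, needs the same part of its input as $G$ does. Berry showed that replacing subterms by $\bot$ leads downwards in the stable order, and he made two conjectures. The first is that the model consists of bidomains, the point at issue being that the stable order should be bounded complete and distributive. The second is that every stable inequality between finite elements comes from replacing subterms by $\bot$.

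Both statements are true at type level 1, and in the fragment of $\PCF$ with a single numeral, see Laird \cite{Laird} and M\"uller \cite{Mu}. In general both are false. M\"uller \cite{Mu} refuted them at level 2, and his paper leaves two problems.

The first problem is where the failure begins. All of M\"uller's counterexamples have a function parameter of arity at least two, and he conjectured that Berry's statements are correct at level 2 when the function parameters are unary. The second problem is what should replace Berry's second conjecture. M\"uller proved that even chains of $\bot$-replacements and observational equivalences do not generate the stable order. He therefore proposed the \emph{improved chain conjecture}, in which a step may also \emph{strictify} a term \cite[Section 7]{Mu}. We know of no later progress on either problem.

In this paper we solve both, and at every type. Each type can be written $\sigma_1,\ldots,\sigma_n\to\iota$, and we call the $\sigma_i$ its \emph{argument types}. The precise forms of the conjectures are given in Definitions \ref{berry} and \ref{chain}.

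\begin{thm}\label{A}
For a type $\sigma$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every argument type of $\sigma$ is $\iota$ or $\iota\to\iota$.
\item Berry's first conjecture holds at $\sigma$.
\item Berry's second conjecture holds at $\sigma$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
The improved chain conjecture holds at $\sigma$ if and only if every argument type of $\sigma$ is $(\iota\to\iota)\to\iota$ or has level at most $1$. If $\sigma$ has level at most $2$, one strictification is always enough.
\end{thm}

The types in Theorem \ref{A} have appeared before, in a question about the extensional order. Normann \cite{No}, completing work with Sazonov \cite{NS}, showed that they are exactly the types at which the sequential functionals form a \emph{dcpo}. Our method is taken from \cite{No}. A computation placed inside the argument of a unary function is run only if that function is strict. One may therefore keep a set $S$ of variables known to be strict, and build a procedure from \emph{critical queries} by downward induction on $S$. What we add is a confluent rewriting relation on the minimal inputs of a functional, and a procedure whose evaluation computes normal forms for this relation. The resulting structure theorem gives the positive half of Theorem \ref{A}, and is used again for Theorem \ref{B}.

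\section{Procedures and the stable order}

The base type $\iota$ has level $0$, and the level of $\sigma_1,\ldots,\sigma_n\to\iota$ is one more than the greatest level of a $\sigma_i$. We let $\D(\sigma)$ be Milner's model at type $\sigma$, so $\D(\iota)=\N_\bot$. An \emph{input} for $\sigma$ is a tuple $f=(f_1,\ldots,f_n)$ of elements of the argument types. We write $d\dn$ for $d\in\N$.

The stable order is defined by recursion on the type. At $\iota$ it is $\sqsubseteq$, and inputs are compared componentwise. We have $F\leq G$ when $F\sqsubseteq G$ and
\begin{equation}\label{stable}
f'\leq f\ \text{ and }\ G(f')\dn\quad\Longrightarrow\quad F(f')=F(f).
\end{equation}
We will use the following facts, due to Milner and Berry. See \cite{BCL} and \cite[Section 3]{Mu}.
\begin{enumerate}[label=(D\arabic*)]
\item The model is order-extensional, and binary meets $\sqcap$ are pointwise and definable. Two closed terms have the same denotation if and only if they agree on all definable inputs.
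\item At each type there are definable projections $\Psi_k$, which suppress all numbers above $k$. They have finite images, and form an increasing sequence with the identity as its least upper bound. The elements of these images are the \emph{finite} elements. They are compact and definable.
\item Every function in the model is monotone for $\leq$ and preserves the meet of any two elements with a common stable upper bound.
\end{enumerate}

\begin{defi}
Let $x_1,\ldots,x_n$ be variables, each of type $(\iota\to\iota)\to\iota$ or $\iota^k\to\iota$ with $k\geq0$. A \emph{procedure} in these variables is a possibly infinite term of one of the forms
\[
\bot,\qquad c\quad(c\in\N),\qquad \case{C}{\{c\Rightarrow P_c\}_{c\in W}}\quad(W\subseteq\N).
\]
The \emph{call} $C$ is $x_i(Q_1,\ldots,Q_k)$ or $x_i(\lambda y.Q)$, according to the type of $x_i$. The $P_c$ and $Q_j$ are procedures, and $Q$ is a procedure with the additional variable $y$ of type $\iota$. A value of $C$ outside $W$ gives the result $\bot$.
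\end{defi}

Finite procedures are normal forms of $\PCF$ terms, and they denote exactly the finite elements of the types in question, see \cite[Section 4]{Mu} or \cite{LN}. An infinite procedure denotes the least upper bound of its finite parts. We write $P(f)$ for the value of a procedure or term $P$ on the input $f$. For terms or procedures, $A\prec B$ means that $A$ is obtained from $B$ by replacing some subterms by $\bot$.

\begin{defi}\label{berry}\leavevmode
\begin{enumerate}[label=\alph*)]
\item \emph{Berry's first conjecture holds at $\sigma$} if any $F_1,F_2\in\D(\sigma)$ with a stable upper bound have a least one, $F_1\vee F_2$, and $H\sqcap(F_1\vee F_2)=(H\sqcap F_1)\vee(H\sqcap F_2)$ for all $H$.
\item \emph{Berry's second conjecture holds at $\sigma$} if for all finite $F\leq G$ in $\D(\sigma)$ there are terms $A\prec B$ denoting $F$ and $G$.
\end{enumerate}
\end{defi}

Our positive results will give pointwise least upper bounds, and terms $A\prec B$ in normal form. Our negative results exclude arbitrary terms, and refute the distributive law even when $H$, $F_1$ and $F_2$ have a common stable upper bound. They rest on two standard tools.

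\begin{lem}[Sieber \cite{Si}]\label{sieber}
For $I\subseteq J\subseteq\{1,\ldots,m\}$, let $R_{I,J}$ consist of the tuples in $\N_\bot^m$ whose entries in $J$ are all equal provided that their entries in $I$ are all defined. Let $R$ be an intersection of such relations, extended to all types as a logical relation. Then $R$ relates $(M,\ldots,M)$ for every closed $\PCF$ term $M$.
\end{lem}

The lemma is proved by induction on terms, and holds in each of the models we consider. By continuity, $R$ also relates $(F,\ldots,F)$ for every $F$ in $\D$.

We write $\tau\trianglelefteq\sigma$ if $\tau$ is a $\PCF$-definable retract of $\sigma$. This relation is classified by Longley \cite{Lenc}, but we only need the easy cases below. Throughout the paper, let
\[
\rho\ =\ (\iota\to\iota),\iota\to\iota .
\]

\begin{lem}\label{retract}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If some argument type of $\sigma$ is neither $\iota$ nor $\iota\to\iota$, then $((\iota,\iota\to\iota)\to\iota)\trianglelefteq\sigma$.
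\item If some argument type of $\sigma$ has level at least $2$ and is not $(\iota\to\iota)\to\iota$, then $(\rho\to\iota)\trianglelefteq\sigma$.
\item Let $\tau\trianglelefteq\sigma$, and let finitely many finite elements of $\D(\tau)$ be given. There are terms $e:\tau\to\sigma$ and $r:\sigma\to\tau$ such that $e$ takes only finite values and $r(eF)\sqsubseteq F$ for all $F$, with equality for the given elements.
\end{enumerate}
\end{lem}

\begin{proof}
We obtain a retract of a type by permuting or deleting arguments, or by replacing arguments by retracts. In particular $\iota$ is a retract of every type. Further,
\[
(a,b)\mapsto\lambda z.\,\ite{z=0}{a}{b},\qquad (f,a)\mapsto\lambda zy.\,\ite{z=0}{f(y)}{a}
\]
exhibit $\iota\times\iota$ as a retract of $\iota\to\iota$, and $(\iota\to\iota)\times\iota$ as a retract of $\iota,\iota\to\iota$.

Every type other than $\iota$ and $\iota\to\iota$ has $\iota,\iota\to\iota$ as a retract. This is clear if it has two or more arguments. Otherwise it is $\tau'\to\iota$ with $\iota\times\iota\trianglelefteq(\iota\to\iota)\trianglelefteq\tau'$. This proves a).

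For b), let $\tau$ be the argument type in question. If $\tau$ has two or more arguments, one of them is not $\iota$, so $\rho\trianglelefteq\tau$. Otherwise $\tau=\tau'\to\iota$, where $\tau'$ is neither $\iota$ nor $\iota\to\iota$. Then $(\iota\to\iota)\times\iota\trianglelefteq\tau'$, and again $\rho\trianglelefteq\tau$.

For c), follow the embedding by $\Psi_k$ for a large $k$, and use compactness.
\end{proof}

\section{Berry's conjectures}

\subsection{Theorem and Key Lemma}

Until Section \ref{rest} we fix $G\in\D((\iota\to\iota)^n\to\iota)$. An element of $\D(\iota\to\iota)$ is either a constant function $\bar b$ with $b\in\N$, or it is \emph{strict}, in which case we identify it with a partial function on $\N$. The empty function $\bot$ counts as strict and not as constant. The stable order on strict functions is inclusion, and the only function strictly below $\bar b$ in the stable order is $\bot$. On the other hand, a strict function is \emph{extensionally} below $\bar b$ whenever all its values are $b$. This is the only difference between the two orders.

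If $G(f)\dn$, then $G(\Psi_kf)\dn$ for large $k$, and $\Psi_kf\leq f$. By (D3) there is therefore a least $t\leq f$ with $G(t)\dn$, and $t$ is finite. We call it the \emph{token} of $f$ and write $t=\theta(f)$. Let $T$ be the set of all tokens. If $G$ is finite, then so is $T$.

\begin{defi}
Let $t\in T$, and let $t_i$ be strict with exactly one value $b$. Let $t[i:=\bar b]$ be $t$ with $t_i$ replaced by $\bar b$. Since $t\sqsubseteq t[i:=\bar b]$, we may define a \emph{step}
\[
t\ \to_i\ \theta(t[i:=\bar b]).
\]
A \emph{reduct} of $t$ is a token reached from $t$ in zero or more steps. A set $X\subseteq T$ is \emph{closed} if it contains the reducts of its members. For such $X$, let $G_X(f)=G(f)$ if $G(f)\dn$ and $\theta(f)\in X$, and let $G_X(f)=\bot$ otherwise.
\end{defi}

\begin{exa}
Let $G(f_1,f_2)=f_1(f_2(0))$. Then
\[
(\{a\mapsto b\},\{0\mapsto a\})\ \to_2\ (\{a\mapsto b\},\bar a)\ \to_1\ (\bar b,\bot),
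\]
and the last token is also reached from the first by one step $\to_1$. A step may thus remove information from the other components.
\end{exa}

\begin{thm}\label{structure}\leavevmode
\begin{enumerate}[label=\alph*)]
\item The map $X\mapsto G_X$ is an order isomorphism from the closed subsets of $T$ onto the set of $F\in\D$ with $F\leq G$.
\item There is one procedure $B$ for $G$ such that every $F\leq G$ has a procedure $A\prec B$. If $T$ is finite, then $B$ is finite.
\end{enumerate}
\end{thm}

We evaluate a call $x_i(Q)$ on $f$ lazily: $Q$ is skipped if $f_i$ is constant, and is evaluated first if $f_i$ is strict. The leaves \emph{reached} by an evaluation include those reached while evaluating arguments.

\begin{lem}[Key Lemma]\label{key}
There is a procedure $B$ for $G$, with some leaves labelled by tokens, that has the following property. If $G(f)\dn$, the evaluation of $B$ on $f$ reaches a leaf labelled $\theta(f)$, and every label it reaches is a reduct of $\theta(f)$. If $T$ is finite, then $B$ is finite.
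\end{lem}

\begin{proof}[Proof of Theorem \ref{structure} from the Key Lemma]
For closed $X$, let $B_X\prec B$ be obtained by replacing all leaves with labels outside $X$ by $\bot$. If $G(f)=\bot$, then $B_X(f)=\bot$. Assume $G(f)\dn$. If $\theta(f)\in X$, the evaluation of $B$ reaches no deleted leaf, so $B_X(f)=G(f)$. If $\theta(f)\notin X$, the two evaluations agree until the first deleted leaf is reached, and then $B_X(f)=\bot$. So $B_X$ denotes $G_X$, which therefore belongs to $\D$.

If $f'\leq f$ and $G(f')\dn$, then $\theta(f')=\theta(f)$. It follows that $G_X\leq G_Y$ if and only if $X\subseteq Y$. Note that $G_T=G$.

Finally let $F\leq G$ and $X=\{t\in T\mid F(t)\dn\}$. By \eqref{stable}, $F(f)=F(\theta(f))$ whenever $G(f)\dn$. If $t\in X$ and $t\to_it'$, then $F(t[i:=\bar b])\dn$ by monotonicity, so $t'\in X$. Hence $X$ is closed and $F=G_X$.
\end{proof}

\subsection{States and critical queries}

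The letter $S$ will denote a subset of $\{1,\ldots,n\}$. The following notions are simplified forms of the $S$-paths and critical queries of \cite{No}, and are related to the sequentiality indices of Kahn and Plotkin \cite{KP}.

\begin{defi}\leavevmode
\begin{enumerate}[label=\alph*)]
\item A \emph{state} is a pair $(S,u)$, where $u$ is a finite input, $u_i$ is strict for $i\in S$, and $u_i$ is $\bot$ or constant for $i\notin S$.
\item An input $f$ \emph{matches} $(S,u)$ if $u\leq f$ and $f_i$ is strict for all $i\in S$.
\item The state is \emph{open} for $G$ if $G(u)=\bot$ and $G(f)\dn$ for some matching $f$.
\item A \emph{query} at $(S,u)$ is either a pair $(i,a)$ with $i\in S$, $a\in\N$ and $u_i(a)=\bot$, or an index $i\notin S$ with $u_i=\bot$. An input $f$ \emph{answers} the first if $f_i(a)\dn$, and the second if $f_i\neq\bot$.
\item A query is \emph{critical} for $G$ if every matching $f$ with $G(f)\dn$ answers it.
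\end{enumerate}
\end{defi}

\begin{lem}\label{critical}
At every state that is open for $G$ there is a critical query for $G$.
\end{lem}

\begin{proof}
We first prove this for a finite procedure $P$, by induction on $P$. If $(S,u)$ is open for $P$, then $P$ has the form $\case{x_i(Q)}{\{b\Rightarrow P_b\}}$.

If $u_i(Q(u))=b\in\N$, then $P$ and $P_b$ agree on all matching inputs, including $u$, and we use the induction hypothesis for $P_b$. Otherwise $u_i$ is strict. If $i\notin S$, then $u_i=\bot$ and the query $i$ is critical. Let $i\in S$. Then $Q(f)\dn$ for every matching $f$ with $P(f)\dn$. If $Q(u)=a\in\N$, the query $(i,a)$ is critical. If $Q(u)=\bot$, the state is open for $Q$, and a critical query for $Q$ is critical for $P$.

In general $G=\bigsqcup_kG_k$, where $G_k=\Psi_kG$ is finite. Choose a finite input $f$ that matches $(S,u)$ and has $G(f)\dn$. For all large $k$ the state is open for $G_k$, and $f$ answers a query that is critical for $G_k$. Since $f$ answers only finitely many queries, one query is critical for infinitely many $G_k$. That query is critical for $G$.
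\end{proof}

\subsection{Normal forms of tokens}

An \emph{$S$-step} is a step $\to_i$ with $i\notin S$.

\begin{lem}\label{nf}\leavevmode
\begin{enumerate}[label=\alph*)]
\item If $t\to_it'$ and $b$ is the value of $t_i$, then $t'_i=\bar b$, $t'_j\leq t_j$ for $j\neq i$, and $G(t')=G(t)$.
\item Let $t'$ be reached from $t$ by $S$-steps. If $j\in S$, or if $t_j$ is $\bot$ or constant, then $t'_j\leq t_j$.
\item From each token $t$, exactly one token $\nu_S(t)$ that admits no $S$-step can be reached by $S$-steps.
\end{enumerate}
\end{lem}

\begin{proof}
a) We have $t'\leq t[i:=\bar b]$, so $t'_i$ is $\bar b$ or $\bot$. In the latter case $t'\leq t$ and $t'\neq t$, contradicting the minimality of $t$. The remaining claims are immediate.

b) Under either assumption, a) shows that no step $\to_j$ occurs, and that the other steps can only decrease component $j$.

c) Each step decreases the number of nonempty strict components, so every sequence of steps is finite. By Newman's lemma it is enough to join two steps $t\to_ip$ and $t\to_jq$ with $i\neq j$. Let $b$ and $d$ be the values of $t_i$ and $t_j$, and let $t^*=t[i:=\bar b][j:=\bar d]$. We know that $p_j\leq t_j$. If $p_j=\bot$, then $p\leq t^*$, so $p=\theta(t^*)$. Otherwise $p_j$ has the single value $d$ and $p[j:=\bar d]\leq t^*$, so $p\to_j\theta(t^*)$. By symmetry, $q=\theta(t^*)$ or $q\to_i\theta(t^*)$.
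\end{proof}

\subsection{Proof of the Key Lemma}

Let $W$ be the set of numbers that occur as values of components of tokens. For $t\in T$, choose numbers $\alpha_i(t)$ and $\beta_i(t)$ at which $t_i$ takes its least and its greatest value respectively, putting both equal to $0$ if $t_i=\bot$. Fix a critical query at each open state.

For each state $(S,u)$ and each map $\ell:T\to\N$ we define a procedure $P(S,u,\ell)$ by corecursion. All case expressions range over $W$.
\begin{enumerate}
\item If no token matches $(S,u)$, the procedure is $\bot$.
\item If some token matches and $G(u)\dn$, then $u$ is that token. The procedure is the leaf $\ell(u)$, and we label it $u$.
\item If neither applies, the state is open. If its critical query is $(i,a)$, the procedure is
\[
\case{x_i(a)}{\{b\Rightarrow P(S,u^b,\ell)\}},
\]
where $u^b$ is $u$ with $a\mapsto b$ added to $u_i$.
\item If the critical query is an index $i$, let $S'=S\cup\{i\}$. The procedure is
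\[
\begin{array}{l}
\text{case }x_i(P(S',\bot,\alpha_i))\text{ of }\{b\Rightarrow\\
\qquad\text{case }x_i(P(S',\bot,\beta_i))\text{ of }
\{\,b\Rightarrow P(S,u[i:=\bar b],\ell);\ \ b'\Rightarrow P(S',\bot,\ell)\text{ for }b'\neq b\,\}\}.
\end{array}
\]
\end{enumerate}
The idea is to put the critical queries to $\nu_S(\theta(f))$ rather than to $f$. A procedure cannot ask whether $f_i$ is constant. But the two calls in (4) will either decide that component $i$ of this normal form is constant, or show that $f_i$ is strict.

\medskip\noindent
\textbf{Claim.} \emph{Let $f_i$ be strict for all $i\in S$, and let $P=P(S,\bot,\ell)$.}
\begin{enumerate}[label=\alph*)]
\item \emph{If $P(f)\dn$, then $G(f)\dn$.}
\item \emph{If $G(f)\dn$ and $t=\theta(f)$, then $P(f)=\ell(\nu_S(t))$. The evaluation reaches the label $t$, and reaches only labels that are reducts of $t$.}
\end{enumerate}

\medskip
We use downward induction on $S$. By the \emph{main line} of the evaluation we mean the sequence of procedures $P(S,u,\ell)$ through which it passes. It leaves the main line only to enter some $P(S',\bot,\ell')$ in clause (4), either as an argument of $x_i$ or after $f_i$ has returned two different values. In both cases $f_i$ is strict, so the induction hypothesis applies. We also note:
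\begin{itemize}
\item[$(*)$] If a terminating evaluation never leaves the main line, then $f_i$ is constant at each use of (4). Hence $u\leq f$ throughout, and the final label is $\theta(f)$.
\end{itemize}

For a), assume $P(f)\dn$. If some $P(S',\bot,\ell')$ is entered, it must return a number, and $G(f)\dn$ by the induction hypothesis. Otherwise $G(f)\dn$ by $(*)$.

For b), put $\nu=\nu_S(t)$. We show that $\nu$ matches each state $(S,u)$ on the main line. For $i\in S$ we have $\nu_i\leq t_i\leq f_i$ by Lemma \ref{nf}\,b), so $\nu$ matches $(S,\bot)$. Assume that $\nu$ matches $(S,u)$. Then clause (1) does not apply, and if clause (2) applies, then $u=\nu$.

In clause (3), the query is critical, so $\nu_i(a)$ is some $b\in W$. Since $\nu_i\leq f_i$, the call returns $b$, and $\nu$ matches $(S,u^b)$.

In clause (4), the query is critical, so $\nu_i\neq\bot$. There are two cases.

\emph{Case 1: $f_i=\bar b$.} By Lemma \ref{nf}\,b), $\nu_i\leq t_i\leq\bar b$, so $\nu_i=\bar b$. Both calls return $b$, and $\nu$ matches $(S,u[i:=\bar b])$.

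\emph{Case 2: $f_i$ is strict.} Let $\mu=\nu_{S'}(t)$. Every $S'$-step is an $S$-step, so $\nu=\nu_S(\mu)$ by Lemma \ref{nf}\,c). By Lemma \ref{nf}\,b) we have $\mu_i\leq f_i$, and also $\mu_i\neq\bot$, since $\nu_i\neq\bot$. By the induction hypothesis the two arguments evaluate to $\alpha_i(\mu)$ and $\beta_i(\mu)$. So the calls return the least and the greatest value of $\mu_i$.
\begin{itemize}
\item If these values differ, $\mu$ admits no step $\to_i$, and hence $\mu=\nu$. The evaluation continues with $P(S',\bot,\ell)$, which returns $\ell(\mu)=\ell(\nu)$ by the induction hypothesis.
\item If both are $b$, there is a step $\mu\to_i\mu'$ with $\mu'_i=\bar b$, and $\nu=\nu_S(\mu')$. Then $\nu_i\leq\bar b$, so $\nu_i=\bar b$. Again $\nu$ matches $(S,u[i:=\bar b])$.
\end{itemize}

Along the main line $u$ increases strictly below the finite input $\nu$. So the evaluation terminates, with the value $\ell(\nu)$. A label reached on the main line is $\nu$, and all other labels reached are reducts of $t$ by the induction hypothesis. The label $t$ is reached by the induction hypothesis if the main line is ever left, and by $(*)$ if it is not. This proves the Claim.

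\medskip
Now let $B=P(\emptyset,\bot,\ell)$ with $\ell(t)=G(t)$. Steps preserve the value of $G$, so the Claim shows that $B$ denotes $G$ and has the required labels.

Assume that $T$ is finite. Then $W$ is finite. Along a branch of $B$ the set $S$ increases at most $n$ times. Between two increases, $u$ increases strictly, and the branch ends as soon as $u$ is below no token. So $B$ is finitely branching and has no infinite branch. \qed

\subsection{Proof of Theorem \ref{A}}\label{rest}

\begin{cor}
Both of Berry's conjectures hold at $\sigma$ if every argument type of $\sigma$ is $\iota$ or $\iota\to\iota$.
\end{cor}

\begin{proof}
First let $\sigma=(\iota\to\iota)^n\to\iota$. The second conjecture is contained in Theorem \ref{structure}\,b). Let $F_1=G_X$ and $F_2=G_Y$ be stably below $G$. Their pointwise least upper bound is $G_{X\cup Y}$, which is stably above both and stably below $G$. This function does not depend on the choice of $G$, so it is $F_1\vee F_2$. Both sides of the distributive law exist by (D3), and they are equal because meets and joins are pointwise.

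If $x_i$ has type $\iota$, we replace it by a variable of type $\iota\to\iota$ applied to $0$. This embedding preserves $\leq$ and finiteness. Its left inverse substitutes $\lambda z.x_i$ for the new variable, and acts on procedures by replacing each call $x_i(Q)$ by $x_i$. It preserves $\leq$, $\prec$ and pointwise least upper bounds, so both conclusions carry over.
\end{proof}

For the converse we need both conjectures to fail at the single type $(\iota,\iota\to\iota)\to\iota$. The idea of the following example is M\"uller's \cite[Sections 5 and 6]{Mu}.

\begin{exa}\label{binary}
Let $Q_1(g)=0$ if $g(2,2)=1$, and let $Q_2(g)=0$ if $g(1,1)=1$. Define
\[
\begin{array}{ll}
G(g)=0\ \text{ if }g(Q_1(g),Q_2(g))=0,\qquad&
F_1(g)=0\ \text{ if }g(\bot,0)=0\text{ and }g(1,1)=1,\\[2pt]
F_3(g)=0\ \text{ if }g(\bot,\bot)=0,&
F_2(g)=0\ \text{ if }g(0,\bot)=0\text{ and }g(2,2)=1.
\end{array}
\]
All other values are $\bot$. These functionals are finite, $F_j\sqsubseteq G$, and $F_3\sqcap F_1=F_3\sqcap F_2=\bot$.

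We check that $F_1\leq G$. Let $g'\leq g$, $F_1(g)\dn$ and $G(g')\dn$. If $Q_2(g')=\bot$, then $g(0,\bot)=0=g(\bot,0)$. By (D3) this gives $g(\bot,\bot)=0$, contradicting $g(1,1)=1$. So $g'(1,1)=1$ and $g'(0,0)=0$. From $g'\leq g$ we get $g'(\bot,0)=0$, and so $F_1(g')\dn$. By symmetry $F_2\leq G$. Also $F_3\leq G$, since a defined $g'$ stably below the constant $0$ is that constant.

Let $g_1$ be the least monotone function with $g_1(\bot,0)=0$ and $g_1(1,1)=1$, let $g_2$ be the least one with $g_2(0,\bot)=0$ and $g_2(2,2)=1$, and let $g_3$ be constantly $0$. They are definable. If $g_1$ and $g_2$ are defined at two compatible points, both values are $0$. So $(g_1,g_2,g_3)$ is related by $R=R_{\{1,2\},\{1,2,3\}}$. This has two consequences.
\begin{enumerate}[label=(\Roman*)]
\item If $H\sqsupseteq F_1,F_2$, then $H(g_3)=0$, and hence $F_3\sqcap H\neq\bot$.
\item There are no terms $A\prec B$ denoting $F_1$ and $G$. At every type, $R$ relates all triples with first entry $\bot$. So the induction that proves Lemma \ref{sieber} shows that $R$ relates $(A,B,A)$. From $F_1(g_1)\dn$ and $G(g_2)\dn$ we would get $F_1(g_3)\dn$, which is false.
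\end{enumerate}
\end{exa}

Now let $\sigma$ have an argument type other than $\iota$ and $\iota\to\iota$. Choose $e$ and $r$ by Lemma \ref{retract} for $F_1,F_2,F_3,G$. Then $eF_j\leq eG$, and these elements are finite.

Terms $A\prec B$ for $eF_1$ and $eG$ would give terms $rA\prec rB$ for $F_1$ and $G$, contradicting (II). So the second conjecture fails at $\sigma$.

If the first conjecture holds at $\sigma$, let $H=eF_1\vee eF_2$, so that $H\leq eG$. By distributivity and (D3),
\[
eF_3\sqcap H=e(F_3\sqcap F_1)\vee e(F_3\sqcap F_2)=e\bot .
\]
Applying $r$ and using (D3) again, we get $F_3\sqcap rH=\bot$. But $rH\sqsupseteq F_1,F_2$, contradicting (I). This proves Theorem \ref{A}. \qed

\section{The improved chain conjecture}

\subsection{Strictification}

M\"uller extends $\PCF$ by a constant $\str$ of type $(\iota\to\iota)\to\iota$, a weak form of Paolini's strictness test \cite{Pa}. It should be compared with the $\PCF$-definable functional $\ok$:
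\[
\str(\varphi)=0\ \text{ if }\varphi(0)=0\text{ and }\varphi(\bot)=\bot,\qquad\qquad
\ok(\varphi)=0\ \text{ if }\varphi(0)=0 .
\]
All other values are $\bot$. For a term $M'$ of $\PCF+\str$, let $\unstr(M')$ be the $\PCF$ term obtained by replacing $\str$ by $\ok$.

\begin{defi}[after {\cite[Section 7]{Mu}}]\label{chain}
Let $M$ and $N$ be closed $\PCF$ terms of the same type. Then $M$ is a \emph{strictification} of $N$, written $M\prec^sN$, if there is a closed term $M'$ of $\PCF+\str$ such that
\begin{itemize}
\item $M'$ and $M$ are observationally equivalent in $\PCF+\str$,
\item $\unstr(M')$ and $N$ are observationally equivalent in $\PCF$.
\end{itemize}
The \emph{improved chain conjecture holds at $\sigma$} if for all finite $F\leq G$ in $\D(\sigma)$ there are $\PCF$ terms $M_m\prec^s\cdots\prec^sM_0$ such that $M_m$ denotes $F$ and $M_0$ denotes $G$.
\end{defi}

Replacing a subterm by $\bot$ is a special case, since $\str(\lambda z.0)=\bot$ while $\ok(\lambda z.0)=0$.

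As $\str$ is not monotone for $\sqsubseteq$, we interpret $\PCF+\str$ in the strongly stable model $\SSt$ of Bucciarelli and Ehrhard. We need the following facts about it \cite{BE,Eh,Lsr}.
\begin{enumerate}[label=(S\arabic*)]
\item The elements of $\SSt$ are continuous stable functions. Each is determined by its \emph{trace}, the set of pairs $(t,F(t))$ with $t$ a minimal input such that $F(t)\dn$. The order $\leq$ of $\SSt$ is inclusion of traces, and it satisfies \eqref{stable}. Every subset of a trace is a trace. In particular the greatest lower bound $F\cap F'$ is given by intersection of traces.
\item At levels $0$ and $1$ the models $\SSt$ and $\D$ have the same elements, the sequential functions, and the same stable order.
\item $\SSt$ is adequate for $\PCF+\str$, which is a fragment of Longley's language $\PCF+H$.
\end{enumerate}
By (S2), a $\PCF$ term of level at most 2 denotes the same function in both models, and $\leq$ has the same meaning for such functions. By (S3), a $\PCF$ term of any type has the same value in both models on $\PCF$-definable inputs. Since $\str\leq\ok$, we have
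\begin{equation}\label{unstr}
M'\leq\unstr(M')\quad\text{in }\SSt .
\end{equation}
In this section terms are evaluated in $\SSt$. We write $Z;P$ for the term that evaluates $Z$, discards the value and then evaluates $P$.

\begin{lem}\label{context}
Let $M$ and $M'$ be closed terms of $\PCF+\str$ of a type $\sigma$ of level at most $3$. If they agree on all inputs definable in $\PCF+\str$, they are observationally equivalent in $\PCF+\str$.
\end{lem}

\begin{proof}
By adequacy it is enough to show that $CM$ and $CM'$ have the same value for each closed $C:\sigma\to\iota$. By continuity we may replace the fixed point operators in $C$ by finite unfoldings, and take $C$ in long $\beta\eta$-normal form, with $\bot$ occurring only at type $\iota$.

So let $P$ be such a normal form of type $\iota$, whose free variables are $x:\sigma$ and variables of level at most 1. We show by induction on $P$ that $x=M$ and $x=M'$ give the same value, for every valuation of the other variables. By continuity we may assume that the valuation is finite, and hence definable by (S2). The term $P$ is a variable or constant applied to arguments $\lambda\vec y.P'$, where the $\vec y$ have level at most 1. By the induction hypothesis, each argument denotes the same element for $x=M$ and $x=M'$, and this element is definable. If the head of $P$ is $x$, the assumption on $M$ and $M'$ applies. For any other head there is nothing to prove.
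\end{proof}

\subsection{Probes}

We again use the fact that a computation placed in an argument is run only when that argument is needed.

\begin{defi}
A \emph{probe} for a finite procedure $P$ is a $\PCF$ term $\Pi$ of type $\iota$, in the variables of $P$ and one more variable $z$ of type $\iota$, such that $\Pi(f,0)=0$ for all inputs $f$ in $\SSt$ with $P(f)\dn$. The probe \emph{fires} at such an $f$ if $\Pi(f,\bot)=\bot$.
\end{defi}

The variable $z$ is itself a probe, and it always fires. Let $\Pi[Z]$ be the result of substituting $Z$ for $z$. If $P(f)\dn$ and $Z(f)\in\{0,\bot\}$, then $\Pi[Z](f)$ is $Z(f)$ if $\Pi$ fires at $f$, and $0$ if it does not.

If $u\leq f$ and $P(u)\dn$, then $\Pi(u,\bot)=\Pi(f,\bot)\sqcap\Pi(u,0)$ by stability. So the same probes fire at $u$ and at $f$. We now prove a converse.

\begin{lem}\label{probes}
Let $P$ be a finite procedure with $P(f)\dn$ and $P(f')\dn$. If the same probes for $P$ fire at $f$ and at $f'$, then $P(f\cap f')\dn$.
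\end{lem}

\begin{proof}
Put $u=f\cap f'$. We use induction on $P$, for all lists of variables at once. Numerals are trivial, so let $P=\case{C}{\{c\Rightarrow P_c\}}$.

If $\Pi$ is a probe for $P_c$, then $(\ite{C=c}{\Pi}{0})$ is a probe for $P$. Taking $\Pi=z$, we see that $C(f)$ and $C(f')$ are the same number $c$. Letting $\Pi$ vary, the induction hypothesis gives $P_c(u)\dn$. It remains to show that $C(u)=c$.

\smallskip
\emph{Case 1: $C=x_i(Q_1,\ldots,Q_k)$.} Let $d$ be the least tuple below $(Q_1(f),\ldots,Q_k(f))$ at which $f_i$ is defined, and define $d'$ from $f'$ in the same way. If $\Pi$ is a probe for $Q_j$, then
\[
x_i(Q_1,\ldots,(\Pi;Q_j),\ldots,Q_k);0
\]
is a probe for $P$. It fires at $f$ if and only if $d_j\dn$ and $\Pi$ fires at $f$. Taking $\Pi=z$, we see that $d$ and $d'$ are defined at the same positions $j$. For each such $j$ the induction hypothesis gives $Q_j(u)\dn$, and then $d_j=Q_j(u)=d'_j$. So $(d,c)$ is in the traces of both $f_i$ and $f'_i$, and $C(u)=c$.

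\smallskip
\emph{Case 2: $C=x_i(\lambda y.Q)$.} Let $t$ be the least function stably below $Q(f,\cdot)$ at which $f_i$ is defined. Let $E=\{\bot\}$ if $t$ is constant, and let $E$ be the domain of $t$ if $t$ is strict. Define $t'$ and $E'$ from $f'$ in the same way. A function $\psi\leq Q(f,\cdot)$ satisfies $t\leq\psi$ if and only if it is defined on $E$. Hence, for any probe $\Pi$ for $Q$, the term
\[
\Pi^*\ =\ x_i(\lambda y.\,\Pi;Q);0
\]
is a probe for $P$, which fires at $f$ if and only if $\Pi$ fires at $(f,d)$ for some $d\in E$.

To single out one point $a\in\N$, put
\[
\Pi_a\ =\ Q[y:=(\ite{y=a}{(\Pi;y)}{y})];0 .
\]
This is a probe for $Q$. It fires at $(f,d)$ if and only if $d=a$, $Q(f,\bot)=\bot$ and $\Pi$ fires at $(f,a)$. If $a\in E$, then $Q(f,\cdot)$ is strict. Therefore $(\Pi_a)^*$ fires at $f$ if and only if $a\in E$ and $\Pi$ fires at $(f,a)$.

The probes $(z_a)^*$ show that $E\cap\N=E'\cap\N$, and $z^*$ shows that $E$ is empty exactly when $E'$ is. So $E=E'$. For $d\in E$, the same probes for $Q$ fire at $(f,d)$ and $(f',d)$: use $(\Pi_d)^*$ if $d\in\N$, and $\Pi^*$ if $E=\{\bot\}$. By the induction hypothesis $Q(u,d)\dn$ for all $d\in E$. It follows that $t=t'\leq Q(u,\cdot)$. So $(t,c)$ is in the traces of both $f_i$ and $f'_i$, and $C(u)=c$.
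\end{proof}

\subsection{Construction of the chain}

Assume that each argument type of $\sigma$ is $(\iota\to\iota)\to\iota$ or has level at most 1. Let $F\leq G$ be finite elements of $\D(\sigma)$, with finite procedures $A$ and $B$.

Since $B$ involves only finitely many numbers, it has finitely many minimal inputs in $\SSt$. The probes that fire at $f$ depend only on the minimal input below $f$. So we may choose a finite set $\mathcal P$ of probes for $B$ that makes all the distinctions that probes can make. When $B(f)\dn$, let $V(f)$ be the set of probes in $\mathcal P$ that fire at $f$.

\begin{lem}\label{same}
Let $f$ and $f'$ be $\PCF$-definable inputs with $G(f)\dn$, $G(f')\dn$ and $V(f)=V(f')$. Then $F(f)=F(f')$.
\end{lem}

\begin{proof}
By Lemma \ref{probes} and continuity, there is $u\leq f\cap f'$ in $\SSt$, with finite traces, such that $B(u)\dn$. We find a $\PCF$-definable $v$ with $u\leq v$, $v\leq f$ and $v\leq f'$.

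For a component of level at most 1, let $v_i=u_i$. For a component of type $(\iota\to\iota)\to\iota$, the minimal inputs of $u_i$ are tokens of both $f_i$ and $f'_i$, with the same values. By Lemma \ref{nf}\,a) with $n=1$, every step has the form $t\to_1\bar b$, where $b$ is the only value of $t$. So the closure of this finite set of tokens is the same finite set for $f_i$ as for $f'_i$. By Theorem \ref{structure} it determines a functional $v_i\leq f_i,f'_i$, and $v_i$ has a finite procedure since it has finitely many tokens.

Now $G(v)\dn$, and \eqref{stable} gives $F(f)=F(v)=F(f')$.
\end{proof}

Call $V\subseteq\mathcal P$ \emph{bad} if $V=V(f)$ for some $\PCF$-definable $f$ with $G(f)\dn$ and $F(f)=\bot$. By Lemma \ref{same}, $F(f)=\bot$ for \emph{every} $\PCF$-definable $f$ such that $V(f)$ is bad. List the bad sets as $V_1,\ldots,V_m$, with larger sets coming first. We will remove them one at a time.

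If $V_j=\{\Pi_1,\ldots,\Pi_r\}$ and $\mathcal P\setminus V_j=\{\Pi'_1,\ldots,\Pi'_s\}$, let
\[
K_j[Z]=\Pi_1[\Pi_2[\cdots\Pi_r[Z]\cdots]],\qquad
L_j=\lambda z.\ \Pi'_1[z;A;0];\ \cdots;\ \Pi'_s[z;A;0];\ 0 .
\]
If $B(f)\dn$ and $Z(f)\in\{0,\bot\}$, then $K_j[Z](f)$ is $Z(f)$ when $V_j\subseteq V(f)$, and is $0$ otherwise. Define
\[
M_0=B,\qquad M_j=K_j[A;0];M_{j-1},\qquad M'_j=K_j[\str(L_j)];M_{j-1},
\]
and regard these as closed terms by abstracting the input variables. The $M_j$ are $\PCF$ terms.

Where $B$ is undefined, so are all these terms and the $\unstr(M'_j)$. Let $B(f)\dn$. If $V_j\subsetneq V(f)$, then at $f$ we have $L_j(\bot)=\bot$ and $L_j(0)=(A;0)(f)$. If $V_j=V(f)$, then $L_j$ is constantly $0$. So the values at $f$ are as follows.
\[
\begin{array}{l|ccc}
 & M_j & M'_j & \unstr(M'_j)\\ \hline
V_j\not\subseteq V(f) & M_{j-1} & M_{j-1} & M_{j-1}\\
V_j\subsetneq V(f) & A;M_{j-1} & A;M_{j-1} & A;M_{j-1}\\
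V_j=V(f) & A;M_{j-1} & \bot & M_{j-1}
\end{array}
\]

Let $f$ be $\PCF$-definable with $G(f)\dn$. We show by induction on $j$ that $M_j(f)=\bot$ if $V(f)\in\{V_1,\ldots,V_j\}$, and that $M_j(f)=G(f)$ otherwise. The first row is clear. In the second row, $V(f)$ is larger than $V_j$. So either $V(f)$ is one of $V_1,\ldots,V_{j-1}$ and $M_{j-1}(f)=\bot$, or $V(f)$ is not bad and $A(f)\dn$. In both cases $(A;M_{j-1})(f)=M_{j-1}(f)$. In the third row $A(f)=\bot$. This completes the induction.

By (D1), it follows that $M_m$ denotes $F$. The same argument shows that $\unstr(M'_j)$ agrees with $M_{j-1}$ on all $\PCF$-definable inputs, so these two terms are equivalent in $\PCF$.

It remains to compare $M_j$ and $M'_j$ on an input $f$ definable in $\PCF+\str$. They can differ only in the third row. By \eqref{unstr} there is a $\PCF$-definable $\hat f\geq f$, and $V(\hat f)=V(f)=V_j$. Thus $A(\hat f)=\bot$, so $A(f)=\bot$, and the two values agree. By Lemma \ref{context}, $M_j$ and $M'_j$ are equivalent in $\PCF+\str$. Hence $M_m\prec^s\cdots\prec^sM_0$, as required.

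Finally, let $\sigma$ have level at most 2. Put $L'_j=\lambda z.\,\Pi'_1;\cdots;\Pi'_s;0$ and
\[
M'=K_1[\str(L'_1)];\ \cdots;\ K_m[\str(L'_m)];\ B .
\]
If $B(f)\dn$, then $K_j[\str(L'_j)](f)=\bot$ exactly when $V(f)=V_j$, while $K_j[\ok(L'_j)](f)=0$ always. So $\unstr(M')$ is equivalent to $B$, and $M'$ agrees with $A$ on $\PCF$-definable inputs. At this level all finite inputs are $\PCF$-definable, so $M'=A$ in $\SSt$. Hence $A\prec^sB$ in one step. This proves the positive part of Theorem \ref{B}.

\subsection{A counterexample at level 3}

The proof of Lemma \ref{same} used that the reducts of a token of type $(\iota\to\iota)\to\iota$ do not depend on the functional. This is no longer so at the type $\rho=(\iota\to\iota),\iota\to\iota$, and we now exploit that. Consider the following three inputs for a functional $h$ of type $\rho$:
\[
p=(\{0\mapsto0\},\,0),\qquad q_1=(\{1\mapsto0\},\,1),\qquad q_2=(\{0\mapsto1,\ 1\mapsto2\},\,\bot).
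\]
They follow the pattern of Berry's stable but non-sequential function. We say that $h$ \emph{passes} if $h(q_1)=h(q_2)=1$. Let $w_h$ be the strict function with $w_h(0)=0$, with $w_h(1)=1$ if $h$ passes, and with no other values. Define $F$ and $G$ of type $\rho\to\iota$ by
\[
\begin{array}{l}
G(h)=0\ \text{ if }h(w_h,0)=0,\\[2pt]
F(h)=0\ \text{ if }G(h)=0,\text{ and either }h(\bar0,\bot)=0\text{ or }h\text{ passes},
\end{array}
\]
with the value $\bot$ in all other cases. The first alternative implies $h(\bar0,1)=0$. The second implies $h(\bar0,1)=1$, since $q_1\sqsubseteq(\bar0,1)$. So the alternatives are exclusive, and a term can choose between them by evaluating $h(\bar0,1)$. Thus $F$ and $G$ are definable. They use no numbers above 2, so they are finite.

\begin{lem}\label{FG}
$F\leq G$ in $\D(\rho\to\iota)$.
\end{lem}

\begin{proof}
We first note that no $h\in\D(\rho)$ both passes and has $h(p)=0$. The three functions in $p,q_1,q_2$ are strict and have no common point of definition, and the three ground components include $\bot$. So these inputs are related by $R_{\{1,2,3\},\{1,2,3\}}$, whereas $(0,1,1)$ is not.

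Clearly $F\sqsubseteq G$. Let $h'\leq h$, $F(h)\dn$ and $G(h')\dn$. If $h'$ passes, then $F(h')\dn$. Otherwise $(w_{h'},0)=p$, so $h'(p)=0$, and hence $h(p)=0$. Then $h$ does not pass, so $h(\bar0,\bot)=0$. By monotonicity $h'(\bar0,0)=0$. Since $(\bar0,\bot)\leq(\bar0,0)$ and $h'\leq h$, we get $h'(\bar0,\bot)=0$. Again $F(h')\dn$.
\end{proof}

We use four functionals of type $\rho$, undefined in all cases not listed:
\[
\begin{array}{l}
h_0(f,y)=0\ \text{ if }f(0)=0\text{ and }y=0,\\[3pt]
h_1(f,y)=0\ \text{ if }f(\ite{y=0}{0}{\bot})=0,\\[3pt]
h_2(f,y)=\begin{cases}
1&\text{if }f(1)=0\text{ and }y=1,\\
h_0(f,y)&\text{if }f(1)=1,\\
1&\text{if }f(1)=2\text{ and }f(0)=1,
\end{cases}\\[20pt]
h_3(f,y)=\str(f);h_0(f,y).
\end{array}
\]
The first three are $\PCF$-definable, and $G$ takes the value $0$ at each of them. We have $h_1(\bar0,\bot)=0$, and $h_2$ passes, while $h_0$ does neither. So
\begin{equation}\label{values}
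F(h_1)=F(h_2)=0,\qquad F(h_0)=\bot,\qquad G(h_0)=0 .
\end{equation}
For both $j=0$ and $j=1$ we have $h_3(f,y)=\str(f);h_j(f,y)$ and $h_j(f,y)=\ok(f);h_j(f,y)$. By \eqref{unstr},
\begin{equation}\label{below}
h_3\leq h_0\quad\text{and}\quad h_3\leq h_1\quad\text{in }\SSt .
\end{equation}

\begin{lem}\label{invariant}
If $N$ is a $\PCF$ term with $N(h_0)\dn$ and $N(h_2)\dn$, then $N(h_3)\dn$.
\end{lem}

\begin{proof}
Let $R$ consist of the triples $(d_0,d_2,d_3)$ such that $d_3\sqsubseteq d_0$, and such that $d_0=d_2=d_3$ whenever $d_0\dn$ and $d_2\dn$. This is an intersection of two relations as in Lemma \ref{sieber}. So it is enough to show that $R$ relates $(h_0,h_2,h_3)$.

Let $(f_0,f_2,f_3)$ and $(y_0,y_2,y_3)$ be related. Then $(f_0(d),f_2(d),f_3(d))\in R$ for every $d\in\N_\bot$. In particular $f_3\sqsubseteq f_0$. Since also $y_3\sqsubseteq y_0$, we get $h_3(f_3,y_3)\sqsubseteq h_0(f_0,y_0)$.

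Now assume that $h_0(f_0,y_0)\dn$ and $h_2(f_2,y_2)\dn$. Then $f_0(0)=0$ and $y_0=0$. This excludes $y_2=1$ and $f_2(0)=1$, so the middle clause for $h_2$ applies. Hence $f_2(1)=1$, $f_2(0)=0$ and $y_2=0$, and both values are $0$. By the definition of $R$, also $f_3(0)=0$ and $y_3=0$. If $f_3$ were constant, then $f_3\sqsubseteq f_0$ would give $f_0(1)=0$, contradicting $f_2(1)=1$. So $f_3$ is strict, and $h_3(f_3,y_3)=0$.
\end{proof}

\begin{lem}\label{step}
Let $M\prec^sN$ have type $\rho\to\iota$, and assume that $M(h_1)\dn$ and $M(h_2)\dn$. Then $N(h_1)\dn$ and $N(h_2)\dn$. If moreover $N(h_0)\dn$, then $M(h_0)\dn$.
\end{lem}

\begin{proof}
Let $M'$ be as in Definition \ref{chain}, and let $N'=\unstr(M')$. On $h_0,h_1,h_2$ the term $M'$ agrees with $M$, and $N'$ agrees with $N$. Since $M'\leq N'$, the first claim follows.

If $N(h_0)\dn$, then $N'(h_3)\dn$ by Lemma \ref{invariant}. As $h_3\leq h_1$, property \eqref{stable} gives $M'(h_3)=M'(h_1)$, which is defined. As $h_3\leq h_0$, we conclude that $M'(h_0)\dn$.
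\end{proof}

Suppose that $M_m\prec^s\cdots\prec^sM_0$, where $M_m$ denotes $F$ and $M_0$ denotes $G$. By \eqref{values} and the first part of Lemma \ref{step}, every $M_j$ is defined at $h_1$ and $h_2$. Since $M_0(h_0)\dn$, the second part shows that every $M_j$ is defined at $h_0$. This contradicts $F(h_0)=\bot$. Together with Lemma \ref{FG}, this refutes the improved chain conjecture at $\rho\to\iota$.

Now let $\sigma$ be any type that does not satisfy the condition in Theorem \ref{B}. Choose $e$ and $r$ by Lemma \ref{retract} for $F$ and $G$. Then $eF\leq eG$, and both are finite. Since $M\prec^sN$ implies $rM\prec^srN$, a chain from $eF$ to $eG$ would give a chain from $F$ to $G$. So there is none, and Theorem \ref{B} is proved. \qed

\begin{rem}\label{robust}
The counterexample does not depend on the details of Definition \ref{chain}. Lemma \ref{step} uses only that $M$ agrees on $h_0,h_1,h_2$ with some element of $\SSt$ that is stably below a $\PCF$ term equivalent to $N$. The same proof works in Berry's model of all stable functions. Hence the conjecture remains false if we add any collection of stable operators, of any types, each lying stably below the $\PCF$ term that replaces it. M\"uller had raised the possibility that higher types would call for further strictification operators. No such operators can save the conjecture.
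\end{rem}

\section{Conclusions and discussion}

Theorem \ref{A}, together with \cite{No,NS}, shows that three properties of a type coincide: the sequential functionals form a \emph{dcpo}, the stable order is bounded complete and distributive, and the stable order on finite elements is the image of the syntactic order. In the positive direction the Key Lemma accounts for all three. It gives a procedure for every element of Milner's model at these types, which is Normann's theorem, and this one procedure also displays everything stably below that element.

Theorem \ref{B} gives a syntactic description of the stable order on finite elements at all types of level 2, and at some types of level 3, including the pure one. At all other types, the stable order is not generated by observational equivalence together with the inequalities between terms that hold in the stable models. The reason can be read off from Lemma \ref{FG}. That proof alternates between the extensional order and the stable order on inputs, and the stable models see only the second.

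We have not decided whether a single strictification is enough at the types of level 3 where the conjecture holds. It also remains open whether the stable order has a useful syntactic description at all types. By Remark \ref{robust}, such a description would need steps that are not sound in the stable models.

\end{document}
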